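\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{example}{\begin{proof}[Example]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Evidence Accumulation and Random Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The drift-diffusion model explains binary logit choice by the accumulation of noisy evidence. This paper determines which random utility models have such an explanation when there are more alternatives. A decision maker observes a Brownian signal about each alternative, stops by an arbitrary rule, and takes the alternative with the most evidence. An additive random utility model can be generated, or even approximated, in this way on menus of every size if and only if it is a probit with a random scale. Already with three alternatives, the only i.i.d.\ shocks that qualify are normal, and the Luce model fails on every open set of values. Exactly one of the qualifying models extends the drift-diffusion model, and it is not the multinomial logit. Finally, even if the final choice is unrestricted, no extension of the drift-diffusion model based on these signals combines Luce probabilities with entropy decision times.

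\medskip\noindent{\sc Keywords:} Stochastic choice, drift-diffusion model, random utility, Luce model, probit, decision times, entropy, backward uniqueness
\end{abstract}

\section{Introduction}

There are two standard accounts of why choice is random. In random utility models, the decision maker maximizes value plus a shock. In accumulation models, she collects noisy evidence about the values until she is ready to decide. With two alternatives the accounts fit together: the drift-diffusion model of \citet{ratcliff78} generates exactly the binary logit. With more alternatives there are many competing accumulation models and no accepted extension \citep{ratcliff16}. It is natural to look for one that preserves the link to the logit, or at least to some random utility model.

\citet{rommeswinkel} sharpens this problem. He shows that if choice follows the model of \citet{luce} and decision times depend continuously on choice probabilities and increase in the times of sub-decisions, then decision times are a transformation of a Shannon or Tsallis entropy. He leaves open whether some stochastic process and boundaries extend the drift-diffusion model in this way.

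We address these questions for all stopping rules at once. Each alternative emits an independent Brownian signal whose drift is its value. The stopping rule may depend on time, on the entire history, on the size of the menu, and on a randomization device. Our one behavioral axiom is that, having stopped, the decision maker takes an alternative with the most evidence. Race models, sequential probability ratio tests, collapsing boundaries, and Bayes-optimal rules for exchangeable priors all fit this description.

The main result characterizes the additive random utility models that such rules can generate or approximate on menus of every size. They are the probit models with a random scale. These are also the models obtained by stopping at a deadline that is drawn independently of the evidence. Thus, whenever an accumulation model is a random utility model, its choices could have been produced without looking at the evidence before stopping. Most of the restriction is present with only three alternatives: exchangeable shocks must have spherically symmetric differences, and i.i.d.\ shocks must be normal. The characterization also identifies a unique extension of the choice probabilities of the drift-diffusion model, which we give in closed form.

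Two further results concern the Luce model. First, no rule that satisfies our axiom generates or approximates Luce probabilities on any open set of values, whatever the increasing function that turns values into Luce weights. Second, without the axiom Luce probabilities are feasible, but the time needed to generate them is incompatible with an entropy that agrees with the drift-diffusion model on binary menus. For Brownian evidence, the question of \citet{rommeswinkel} therefore has a negative answer.

Section \ref{sec:example} rules out the multinomial logit by an elementary calculation. Section \ref{sec:rum} contains the model and the characterization. Sections \ref{sec:luce} and \ref{sec:time} treat Luce probabilities and entropy decision times. Earlier work is discussed in Section \ref{sec:literature} and the scope of the results in Section \ref{sec:conclusion}. Proofs are in the appendix.

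\section{Introductory Example}\label{sec:example}

A traveler chooses between a train, an airplane, and a bus, with values $v=(v_1,v_2,v_3)$. By time $t$ she has collected the evidence $X(t)=vt+W(t)$, where $W$ is a standard Brownian motion. She stops at a time $\tau$ and takes the option with the largest $X_i(\tau)$. An analyst varies the values, for example through fares, and records the probability $f_3(v)$ that she takes the bus. The analyst knows nothing about her stopping rule. Could he observe the logit probabilities in Figure \ref{fig:data}?

\begin{figure}[ht]
\centering
\begin{tabular}{c|ccc|r}
Problem & {\sc Train} & {\sc Airplane} & {\sc Bus} & $\ln f_3$\\ \hline
$a$ & 9 & 9 & 0 & $-9.69$\\
$b$ & 10 & 8 & 0 & $-10.13$\\
$c$ & 8 & 10 & 0 & $-10.13$\\
$d$ & 6 & 6 & 6 & $-1.10$
\end{tabular}
\caption{Values and Logit Probabilities of the Bus}\label{fig:data}
\end{figure}

Let $\Lambda_v=\exp(v\cdot X(\tau)-|v|^2\tau/2)$ be the likelihood of her evidence relative to pure noise. Then $f_3(v)$ is the integral of $\Lambda_v$, under pure noise, over the event that she takes the bus. The four problems satisfy $27|b|^2+27|c|^2+2|d|^2=56|a|^2$, so that time cancels from the expression
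\[
\ln\frac{\Lambda_b^{27}\Lambda_c^{27}\Lambda_d^{2}}{\Lambda_a^{56}}
=6\big(2X_3(\tau)-X_1(\tau)-X_2(\tau)\big).
\]
The right side is nonnegative whenever she takes the bus. H\"older's inequality gives
\begin{equation}\label{eq:fourpoint}
f_3(a)^{56}\le f_3(b)^{27}f_3(c)^{27}f_3(d)^{2}.
\end{equation}
The last three rows of the figure thus require $\ln f_3(a)\le-9.80$, which the first row violates. No stopping rule generates these data.

The intuition is that a poor option can lead only early in the deliberation. At that stage, the traveler has learned little about which of the two good options is better. The probability of the bus must therefore be insensitive to the difference between train and airplane, and increasingly so as the bus gets worse. In the logit this sensitivity does not fade. The argument needs two good options and one poor option, which is why it has no force in binary choice.

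\section{Accumulation and Random Utility}\label{sec:rum}

A menu consists of alternatives $1,\ldots,n$ with values $v\in\R^n$. The evidence is $X(t)=vt+W(t)$, with $W$ a standard Brownian motion in $\R^n$. The decision maker observes $X$ and an independent randomization device. We write $P_v$ and $E_v$ for probabilities and expectations given $v$.

\begin{definition}[Accumulation Rule]
An accumulation rule consists of a stopping time $\tau\in(0,\infty]$ and a choice $I\in\{1,\ldots,n\}$ that is measurable with respect to the information at $\tau$. Its {\em choice function} is $f_i(v)=P_v(\tau<\infty,\,I=i)$.
\end{definition}

The rule may depend on $n$. It depends on $v$ only through the evidence, since the values are what the decision maker is trying to learn.

\begin{axiom}[Maximization]\label{ax:max}
If $\tau<\infty$, then $X_I(\tau)=\max_jX_j(\tau)$.
\end{axiom}

We call a rule {\em maximizing} if it satisfies Axiom \ref{ax:max}. A function $f$ is {\em attainable} if it is a pointwise limit of choice functions of maximizing rules. A model that is not attainable therefore cannot be approximated arbitrarily well by any refinement of the boundaries.

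\begin{example}
The drift-diffusion model with barrier $\beta>0$ is the maximizing rule for $n=2$ that stops when $|X_1-X_2|=\beta$. With $u=v_1-v_2$, it satisfies \citep[see][]{bogacz}
\begin{equation}\label{eq:ddm}
f_1(v)=\frac{1}{1+e^{-\beta u}},\qquad E_v\tau=\frac{\beta}{u}\tanh\frac{\beta u}{2}.
\end{equation}
For larger menus, one may stop when the leader reaches a threshold, or when it is far enough ahead of the runner-up or of the average. These rules are maximizing, also with random or time-dependent thresholds. A Bayesian with a nondegenerate exchangeable prior ranks posterior means in the order of the $X_i(t)$. She therefore satisfies Axiom \ref{ax:max} whatever her cost of time.

Normal variation of the drifts across trials is covered as well. If the drift is $v+\eta Z$ with $Z$ standard normal, then $X(t)/(1+\eta^2t)$ is a Brownian motion with drift $v$ run on the clock $t/(1+\eta^2t)$, and it has the same leader.
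\end{example}

\begin{definition}[Random Utility]
An (additive) random utility model is a family of shocks $\eps_i$ whose joint distribution does not depend on $v$, such that no difference $\eps_i-\eps_j$ with $i\ne j$ has an atom. Its choice function on the menu $\{1,\ldots,n\}$ is
\[
f_i(v)=P(v_i+\eps_i>v_j+\eps_j\text{ for all }j\ne i,\ j\le n).
\]
\end{definition}

We assume neither independence, symmetry, densities, nor moments. Only differences of shocks matter for choice.

\begin{definition}[Random Scale Probit]
A random utility model is a random scale probit if the differences $\eps_i-\eps_j$ are jointly distributed as $\sigma(Z_i-Z_j)$, where the $Z_i$ are independent standard normal variables and $\sigma>0$ is a random variable independent of them.
\end{definition}

A {\em deadline rule} is a maximizing rule whose stopping time is finite and drawn independently of the evidence.

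\begin{theorem}[Characterization]\label{thm:main}
For a random utility model with shocks $\eps_1,\eps_2,\ldots$, the following are equivalent.
\begin{enumerate}
\item For every $n$, its choice function on $\{1,\ldots,n\}$ is attainable.
\item It is a random scale probit.
\item On every menu, its choice function is that of a deadline rule, with the same distribution of the deadline for all menus.
\end{enumerate}
\end{theorem}

The theorem rests on a restriction that holds on each single menu. Let $V=\{x\in\R^n:\sum_ix_i=0\}$, and write $\bar x$ for the orthogonal projection of $x\in\R^n$ onto $V$.

\begin{theorem}[Single Menu]\label{thm:menu}
Let $n\ge3$. If the choice function of a random utility model on $\{1,\ldots,n\}$ is attainable, then $\bar\eps$ has a density on $V$ of the form
\begin{equation}\label{eq:affine}
a(|x|)+b(|x|)\cdot x
\end{equation}
for some functions $a:(0,\infty)\to\R$ and $b:(0,\infty)\to V$.
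\end{theorem}

Up to a linear tilt on each sphere, the shocks inherit the rotational symmetry of the noise in the evidence. This is so although the stopping rule need not have any symmetry.

The proof proceeds as follows. After an inversion of time, $f_i$ becomes the final state of a heat flow whose sources lie in the cone where $i$ leads. Random utility requires $\partial f_i/\partial v_j=\partial f_j/\partial v_i$. The region in which a third alternative beats both $i$ and $j$ is a wedge of $120^\circ$, which is wide enough for this equality to propagate back through the whole flow. The $n$ flows can then be differentiated and glued into one flow whose final state is the density of the shocks. Its sources lie in all $n$ cones at once, hence at the origin, and this forces \eqref{eq:affine}.

\begin{corollary}[Probit]\label{cor:iid}
Fix a single menu with $n\ge3$. If a random utility model with exchangeable shocks is attainable, then $\bar\eps$ is spherically symmetric in $V$. A random utility model with i.i.d.\ shocks is attainable if and only if the shocks are normal.
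\end{corollary}

A spherically symmetric distribution is determined by any one of its one-dimensional marginals. Binary choice therefore determines choice from all larger menus.

\begin{corollary}[Extension of the Drift-Diffusion Model]\label{cor:ddm}
Up to the distribution of the differences of shocks, exactly one random utility model is attainable for every $n$ and has the binary choice probabilities in \eqref{eq:ddm}. It is given by
\begin{equation}\label{eq:extension}
E\,e^{\ii\xi\cdot\eps}=\frac{\gamma|\xi|}{\sinh(\gamma|\xi|)},\qquad \xi\in V,\quad \gamma=\frac{\pi}{\sqrt2\,\beta}.
\end{equation}
It is generated by the deadline $\tau=\beta^2/\sum_{k\ge1}k^{-2}Y_k$, where the $Y_k$ are independent exponential variables with mean one.
\end{corollary}

The uniqueness concerns choice probabilities. Decision times are not unique, as the case $n=2$ shows: the barrier and the deadline generate the same choices.

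\section{Luce Probabilities}\label{sec:luce}

Corollary \ref{cor:iid} excludes the multinomial logit as a description of choice at all values. This leaves two possible defenses of the Luce model. Its weights need not be exponential in the drifts, and it might be meant to hold only over a moderate range of values, unlike those in Figure \ref{fig:data}. The next result removes both.

\begin{theorem}[Impossibility of Luce Probabilities]\label{thm:luce}
Let $n\ge3$, let $U=U_1\times\cdots\times U_n$ be a product of nonempty open intervals, and let $w_i:U_i\to(0,\infty)$ be strictly increasing. No sequence of maximizing rules has choice functions that converge pointwise on $U$ to
\begin{equation}\label{eq:luce}
\frac{w_i(v_i)}{\sum_jw_j(v_j)},\qquad i=1,\ldots,n.
\end{equation}
In particular, there is a $\delta>0$ such that every maximizing rule differs from \eqref{eq:luce} by more than $\delta$ somewhere on $U$.
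\end{theorem}

The theorem remains true if the noise has any nonsingular covariance matrix (Remark \ref{rem:cov} in the appendix). It does rely on Axiom \ref{ax:max}, as the following rule shows.

\begin{example}
Consider a decision maker who forgets. She divides time into periods of length one and looks only at the projected increment $y\in V$ of the evidence in the current period. Let $q_1$ be the standard normal density on $V$ and let $e_i$ be the $i$th unit vector. Choose a ball $B\subset V$ around zero so small that coordinate $i$ is strictly largest throughout $B+\beta\bar e_i$. If $y\in B+\beta\bar e_i$, she takes $i$ with probability $c/q_1(y)$, where $c>0$ is a sufficiently small constant. Otherwise she starts afresh. In each period, she takes $i$ with probability
\[
c\int_{B+\beta\bar e_i}e^{\bar v\cdot y-|\bar v|^2/2}\,dy
=e^{\beta\bar v_i}\cdot c\int_Be^{\bar v\cdot y-|\bar v|^2/2}\,dy .
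\]
Her choices are therefore exactly logit for every $n$ and $v$. She takes the leader of the last period, who need not be the leader overall.
\end{example}

\section{Entropy Decision Times}\label{sec:time}

We now drop Axiom \ref{ax:max}, so that Luce probabilities are feasible. In the Luce-Hick model of \citet{rommeswinkel}, the mean decision time on every menu is $T(H_r(p))$. Here $p$ is the vector of choice probabilities, $T$ is a transformation common to all menus, and
\[
H_1(p)=-\sum_ip_i\ln p_i,\qquad H_r(p)=\frac{1-\sum_ip_i^r}{r-1}\quad(r>0,\ r\ne1).
\]
Suppose that binary decisions follow the drift-diffusion model. Independence of irrelevant alternatives then forces the logit with parameter $\beta$ on larger menus. Moreover, \eqref{eq:ddm} determines $T$ near zero, and with it the duration of easy decisions between three alternatives. This duration turns out to be infeasible.

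\begin{theorem}[Impossibility of Entropy Decision Times]\label{thm:time}
Let $n=3$ and $\beta>0$. Suppose that an accumulation rule, maximizing or not, has the choice function $f_i(v)=e^{\beta v_i}/\sum_je^{\beta v_j}$. Then, as $L\to\infty$,
\begin{equation}\label{eq:speed}
E_{(L,0,0)}\tau\ge\frac{\beta}{L}+\Big(\sqrt{\beta/\pi}-o(1)\Big)L^{-3/2}.
\end{equation}
Consequently, there are no $r>0$ and no function $T$ such that $E_v\tau=T(H_r(f(v)))$ holds at all values both for this rule and for the drift-diffusion model with barrier $\beta$.
\end{theorem}

For an entropy, two weak rivals are much like one slightly stronger rival, and the implied time is at most $\beta/L+O(L^{-2})$. The decision maker, however, must collect evidence against each rival and wait for the slower of the two comparisons. This wait is the second term of \eqref{eq:speed}.

\section{Literature}\label{sec:literature}

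The results relate to work on decision processes, to foundations of random utility, and, through their proofs, to work on exact sampling and the heat equation.

\subsection{Decision Processes with Many Alternatives}

Extensions of the drift-diffusion model include those studied by \citet{mcmillen} and \citet{roxin} and the optimal policies of \citet{tajima}. For two alternatives, \citet{fss} analyze optimal boundaries and \citet{fnss} characterize the implied choices and times. The papers on many alternatives study particular rules, whereas our restrictions hold for all maximizing rules.

Closest in aim are \citet{baldassi} and \citet{cerreia}. They combine binary drift-diffusion comparisons with Markovian exploration of the menu and obtain approximately logit choice. Their comparisons do not pool all past evidence. By Theorem \ref{thm:luce}, some such departure from our assumptions is unavoidable. \citet{rommeswinkel} derives the restrictions on decision times that an extension with Luce probabilities would have to meet under his axioms. Theorem \ref{thm:time} shows that Brownian evidence cannot meet them. Delays caused by equally close rivals, as in \eqref{eq:speed}, are familiar from sequential tests of several hypotheses \citep{dragalin}.

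\subsection{Foundations of Random Utility}

\citet{webb} derives a random utility representation from bounded accumulation models. Its shocks depend on the decision time, whose distribution in general depends on the values. Theorem \ref{thm:main} determines when there is a representation with shocks that do not depend on the values, as is usually assumed in discrete choice analysis.

\citet{yellott} shows that, with three or more alternatives, Luce's axiom singles out Gumbel shocks among i.i.d.\ shocks. Corollary \ref{cor:iid} is a counterpart in which accumulation singles out normal shocks. That the logistic distribution is a scale mixture of normals is due to \citet{andrews}; the new part of Corollary \ref{cor:ddm} is uniqueness. Luce probabilities do arise from other technologies, such as races with proportional hazards \citep{marley} and flexible information acquisition \citep{matejka}.

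\subsection{Exact Sampling and the Heat Equation}

Generating prescribed probabilities from samples with unknown means is the subject of the literature on Bernoulli factories. \citet{dughmi} sample exactly from logit probabilities by rejection, and the example in Section \ref{sec:luce} is a Gaussian variant of that idea. \citet{nacu} connect fast simulation with analyticity, which is also the mechanism behind Lemma \ref{lem:holo}. The complex domain in that lemma is of the kind known for reachable states of the heat equation \citep{strohmaier}.

The main external input to Theorem \ref{thm:menu} is the backward uniqueness theorem for cones of \citet{li}. The time inversion we use is Appell's classical transformation. Locating a source by intersecting convex sets that can each support it is an idea from inverse scattering \citep{kusiak}.

\section{Conclusion}\label{sec:conclusion}

The agreement between the drift-diffusion model and the logit is special to two alternatives. What carries over to larger menus is the description of the binary logit as a probit with a random scale. A researcher who wants both maximizing accumulation and additive random utility on all menus must use a model of this form.

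The results have definite limits. On a single menu, \eqref{eq:affine} is only a necessary condition. Theorems \ref{thm:main} and \ref{thm:menu} assume equally noisy signals. Axiom \ref{ax:max} excludes biased starting points, leakage \citep{usher}, and the weighting of evidence by attention \citep{krajbich}. Since restrictions such as \eqref{eq:fourpoint} do not involve the stopping rule, their violation would point to mechanisms of this kind, or to non-Brownian evidence, and could not be repaired by a different boundary.

\appendix

\section{Two Properties of Maximizing Rules}

We use Wald's likelihood ratio identity: for an event $A\subseteq\{\tau<\infty\}$ that is determined at time $\tau$,
\begin{equation}\label{eq:wald}
P_v(A)=E_{v'}\Big[\mathbf 1_A\exp\big((v-v')\cdot X(\tau)-(|v|^2-|v'|^2)\tau/2\big)\Big].
\end{equation}

\begin{lemma}\label{lem:holo}
For a maximizing rule and $i\ne j$, the function $f_i$ extends from $\{v_j>v_i\}$ to a holomorphic function of modulus at most one on the convex set
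\[
\Omega_{ij}=\{a+\ii b\in\C^n:\ a_j-a_i>\sqrt2\,|b|\}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of $(X(\tau),\tau)$ under $P_0$, restricted to the event $\{\tau<\infty,I=i\}$. It is carried by $\{(y,t):y_i\ge y_j\}$. By \eqref{eq:wald}, for real $z$,
\[
f_i(z)=\int e^{z\cdot y-(z\cdot z)t/2}\,\mu(dy,dt).
\]
We extend the dot product bilinearly. Given $z=a+\ii b\in\Omega_{ij}$, let $a'$ be $a$ with $a_i$ and $a_j$ replaced by their average. Then $a\cdot y\le a'\cdot y$ whenever $y_i\ge y_j$, and $|a|^2-|a'|^2=(a_j-a_i)^2/2>|b|^2$. Hence
\[
\int\big|e^{z\cdot y-(z\cdot z)t/2}\big|\,d\mu
=\int e^{a\cdot y-(|a|^2-|b|^2)t/2}\,d\mu\le f_i(a')\le1 .
\]
The integrand is holomorphic in $z$ with uniformly bounded $L^1(\mu)$ norm, so the integral is holomorphic.
\end{proof}

For $3\le m\le n$, let $V_m=\{x\in\R^m:\sum_ix_i=0\}$ and $K_i=\{x\in V_m:x_i=\max_jx_j\}$. Call a smooth function $g(x,s)$ {\em caloric} if $\partial_sg+\frac12\Delta g=0$. Heat thus flows in the direction of decreasing $s$. Call a function on $V_m\setminus K_i$ {\em reachable} if it equals $g(\cdot,0)$ for a caloric $g:(V_m\setminus K_i)\times\R\to[0,1]$. The standard interior estimates for the heat equation give, for such $g$ and all $s$,
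\begin{equation}\label{eq:interior}
|\nabla_x^{\,l}g(x,s)|\le C_l\dist(x,K_i)^{-l},\qquad l\ge1 .
\end{equation}
These estimates and the Arzel\`a--Ascoli theorem show that pointwise limits of reachable functions are reachable.

\begin{lemma}\label{lem:reach}
Consider a maximizing rule, let $i\le m$, and fix the values $v''$ of the alternatives $m+1,\ldots,n$. Then $F(v)=f_i(v,v'')$ is reachable on $V_m\setminus K_i$.
\end{lemma}

\begin{proof}
Let $Y$ be the projection of $(X_1,\ldots,X_m)$ onto $V_m$. Under $P_{(0,v'')}$ it is a standard Brownian motion in $V_m$; let $q_t$ be its density at time $t$. Let $\mu$ be the distribution of $(Y(\tau),\tau)$ under this measure, restricted to $\{\tau<\infty,I=i\}$. By Axiom \ref{ax:max}, $\mu$ is carried by $K_i\times(0,\infty)$. For $(x,s)\in V_m\times\R$ define
\[
G(x,s)=\int_{\{st<1\}}\frac{q_{1/t-s}(x-y/t)}{q_{1/t}(y/t)}\,\mu(dy,dt).
\]
The integrand equals
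\[
(1-st)^{-(m-1)/2}\exp\Big(-\frac{t|x|^2-2x\cdot y+s|y|^2}{2(1-st)}\Big).
\]
At $s=0$, \eqref{eq:wald} gives $G(\cdot,0)=F$. For $s<0$, the semigroup property gives $G(\cdot,s)=q_{-s}*F\le1$. For $s>0$, the integrand equals $q_{1/s-t}(x/s-y)/q_{1/s}(x/s)$. By the strong Markov property,
\[
z\mapsto\int_{\{t<1/s\}}q_{1/s-t}(z-y)\,\mu(dy,dt)
\]
is the density of $Y(1/s)$ on the event $\{\tau<1/s,I=i\}$. It is therefore at most $q_{1/s}(z)$ almost everywhere. Thus $0\le G\le1$ almost everywhere.

The function $G$ is a nonnegative superposition of heat kernels with poles $(y/t,1/t)\in K_i\times(0,\infty)$. Since it is bounded, Fubini's theorem shows that it solves $\partial_sG+\frac12\Delta G=0$ in the sense of distributions on $(V_m\setminus K_i)\times\R$. By hypoellipticity it agrees there almost everywhere with a caloric function $g$, and $0\le g\le1$. For $s<0$ we have $g(\cdot,s)=q_{-s}*F$. By Lemma \ref{lem:holo}, $F$ is continuous off $K_i$. Letting $s\uparrow0$ gives $g(\cdot,0)=F$ there.
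\end{proof}

\section{Proof of Theorem \ref{thm:menu}}

We use the following special case of \citet[Theorem 1.1]{li}.

\medskip\noindent{\bf Backward uniqueness.} {\em Let $\mathcal O=\{x\in\R^d:x_1>|x|\cos(\theta/2)\}$ be a circular cone with opening angle $\theta>2\arccos(1/\sqrt3)\approx109.5^\circ$. If $u$ is a bounded solution of $u_t=\Delta u$ on $\mathcal O\times(0,T)$ with $u(\cdot,T)=0$, then $u\equiv0$.}
\medskip

No boundary conditions are required in this result.

Let $m\in\{3,n\}$ and $d=m-1$. Let $\rho$ be the distribution of the projection of $-(\eps_1,\ldots,\eps_m)$ onto $V_m$. The choice function of the model on $\{1,\ldots,m\}$, restricted to $V_m$, is $\mathbf 1_{K_i}*\rho$. It is reachable on $V_m\setminus K_i$. Indeed, apply Lemma \ref{lem:reach} with $v''=(-L,\ldots,-L)$, pass to the limit along the approximating rules, and then let $L\to\infty$. Let $g_i$ be a corresponding caloric function.

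Let $D_j$ be the derivative on $V_m$ in the direction of the projection of $e_j$, and put $M_i=\prod_{j\ne i}(-D_j)$. As distributions,
\begin{equation}\label{eq:cones}
D_j\mathbf 1_{K_i}=D_i\mathbf 1_{K_j},\qquad M_i\mathbf 1_{K_i}=c\,\delta_0,
\end{equation}
with $c>0$ independent of $i$. The first identity holds because $\mathbf 1_{K_i}=D_i\max_lx_l+1/m$ almost everywhere. For the second, use the coordinates $u_j=x_i-x_j$, $j\ne i$. In these coordinates $K_i$ is the positive orthant and $-D_j=\partial/\partial u_j$.

\begin{lemma}\label{lem:glue}
There is a caloric function $k$ on $(V_m\setminus\{0\})\times[0,\infty)$ that equals $M_ig_i$ off $K_i$ for each $i$. It satisfies $|k(x,s)|\le C|x|^{-d}$, and $k(\cdot,0)/c$ is a density of $\rho$.
\end{lemma}

\begin{proof}
Let $i,j,l$ be distinct. The wedge $\mathcal W=\{x\in V_m:x_l>x_i,\ x_l>x_j\}$ is disjoint from $K_i\cup K_j$. The function $h=D_jg_i-D_ig_j$ is caloric on $\mathcal W\times\R$, and $h(\cdot,0)=0$ there by \eqref{eq:cones}.

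The unit vector $\nu=(2e_l-e_i-e_j)/\sqrt6$ makes an angle of $30^\circ$ with both inner normals $e_l-e_i$ and $e_l-e_j$ of $\mathcal W$. Hence $\mathcal W$ contains the open circular cone $\mathcal O$ with axis $\nu$ and opening angle $120^\circ$. The translate $\nu+\mathcal O$ has positive distance from $K_i\cup K_j$, so $h$ is bounded on $(\nu+\mathcal O)\times\R$ by \eqref{eq:interior}. Apply backward uniqueness to $u(x,t)=h(\nu+x,2(T-t))$ for every $T>0$. This gives $h=0$ on $(\nu+\mathcal O)\times[0,\infty)$. Caloric functions are real analytic in $x$, so $h=0$ on $\mathcal W\times[0,\infty)$.

Every point outside $K_i\cup K_j$ lies in such a wedge: take for $l$ the index of a largest coordinate. Applying $\prod_{p\ne i,j}(-D_p)$ to $h$ therefore shows that $M_ig_i=M_jg_j$ outside $K_i\cup K_j$ for $s\ge0$. Since $\bigcap_iK_i=\{0\}$, these functions glue to a caloric function $k$ on $(V_m\setminus\{0\})\times[0,\infty)$.

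If $x_i$ is a smallest coordinate of $x\ne0$, then
\[
\dist(x,K_i)\ge(\max_jx_j-x_i)/\sqrt2\ge|x|/\sqrt{2m}.
\]
As $M_i$ has order $d$, the bound follows from \eqref{eq:interior}. Finally, $k(\cdot,0)=c\rho$ off the origin by \eqref{eq:cones}, and $\rho(\{0\})=0$ because differences of shocks have no atoms.
\end{proof}

\begin{lemma}\label{lem:three}
For all $r>0$ and $s\ge0$, the function $\omega\mapsto k(r\omega,s)$ on the unit sphere of $V_m$ is a sum of spherical harmonics of degree at most two.
\end{lemma}

\begin{proof}
Let $\Upsilon$ be a spherical harmonic of degree $\ell\ge2$ and put
\[
w(r,s)=r^{-\ell}\int k(r\omega,s)\Upsilon(\omega)\,d\omega .
\]
Separation of variables gives
\[
\partial_sw+\frac12\Big(\partial_r^2w+\frac{N-1}{r}\partial_rw\Big)=0,\qquad N=d+2\ell,
\]
and Lemma \ref{lem:glue} gives $|w|\le Cr^{-d-\ell}$. Let $R$ be a Bessel process of dimension $N$ started at $r>\delta>0$. Then $w(R_t,s+t)$, stopped when $R$ reaches $\delta$, is a bounded martingale. The process reaches $\delta$ with probability $(\delta/r)^{N-2}$. Otherwise it tends to infinity, where $w$ vanishes uniformly in $s$. Therefore
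\begin{equation}\label{eq:bessel}
|w(r,s)|\le(\delta/r)^{d+2\ell-2}\sup_{s'\ge0}|w(\delta,s')| .
\end{equation}
For fixed $r$, the right side is $O(\delta^{\ell-2})$. If $\ell\ge3$, letting $\delta\to0$ gives $w=0$.
\end{proof}

Degree two is the borderline case of \eqref{eq:bessel}. To remove it, we use the boundedness of the $g_i$ a second time.

\begin{lemma}\label{lem:two}
If $m=3$, the component of degree two vanishes.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,\infty)$ and let $k^\chi(x,s)=\int k(x,s+t)\chi(t)\,dt$. This function is caloric. Integration by parts in $t$ gives $|k^\chi|+|\Delta k^\chi|\le C|x|^{-2}$, uniformly in $s\ge0$. In polar coordinates on the plane $V_3$, Lemma \ref{lem:three} gives $k^\chi=\sum_{|\ell|\le2}\kappa_\ell(r,s)e^{\ii\ell\theta}$. The bound on the Laplacian says that
\[
\big((r\partial_r)^2-\ell^2\big)\kappa_\ell=O(1)
\]
uniformly in $r$ and $s$. This is an equation with constant coefficients in $\ln r$. For $\ell=1,2$ it has a uniformly bounded particular solution, obtained by convolving the right side with $-e^{-\ell|\cdot|}/(2\ell)$. Since $\kappa_\ell\to0$ as $r\to\infty$, we obtain
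\begin{equation}\label{eq:modes}
\kappa_\ell(r,s)=A_\ell(s)r^{-\ell}+O(1),\qquad\ell=1,2,
\end{equation}
with a remainder uniform in $s$. For $\ell=0$, integrating twice gives $\kappa_0=O(1+\ln^2r)$. Thus, for fixed $s$ and bounded $r$,
\begin{equation}\label{eq:expansion}
k^\chi=2\Real\big(A_2(s)e^{2\ii\theta}\big)r^{-2}+O(r^{-1}).
\end{equation}

Fix $i$ and use the two coordinates $u_j=x_i-x_j$, $j\ne i$. Let $Q_\delta=\{x:-\delta\le u_j\le0\text{ for }j\ne i\}$. For $0<\delta<1$, the set $Q_1\setminus Q_\delta$ is a disjoint union of two coordinate rectangles whose closures avoid $K_i$. On these rectangles, $k=M_ig_i$ is the mixed second derivative of $g_i$. Up to a constant Jacobian, its integral over each is an alternating sum of four values of $g_i$. Hence $\int_{Q_1\setminus Q_\delta}k^\chi\,dx$ remains bounded as $\delta\to0$.

On the other hand, $-K_i$ is a sector $|\theta-\theta_i|\le\pi/3$, and $Q_1\setminus Q_\delta$ is the part of it described by $\delta R(\theta)<r\le R(\theta)$ for a bounded positive function $R$. By \eqref{eq:expansion}, the integral equals
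\[
2\sin(2\pi/3)\Real\big(A_2(s)e^{2\ii\theta_i}\big)\ln(1/\delta)+O(1).
\]
So $\Real(A_2(s)e^{2\ii\theta_i})=0$ for $i=1,2,3$. The angles $\theta_i$ are $2\pi/3$ apart, and hence $A_2(s)=0$.

By \eqref{eq:modes}, $\kappa_2$ is now uniformly bounded. The argument for \eqref{eq:bessel} applies to $w=r^{-2}\kappa_2$ and gives $|w(r,s)|\le C(\delta/r)^4\delta^{-2}\to0$. Since $\chi$ was arbitrary, the component of $k$ of degree two vanishes for $s>0$, and by continuity for $s=0$.
\end{proof}

\begin{proof}[Completion of the proof]
Take $m=n$. By Lemmas \ref{lem:glue} and \ref{lem:three}, the density of $\bar\eps$ is $k_0+k_1+k_2$, where $k_\ell$ is integrable and is a spherical harmonic of degree $\ell$ on each sphere around zero. By the Funk--Hecke formula, the Fourier transform $\hat k_\ell$ is also a spherical harmonic of degree $\ell$ on each such sphere. Fix $r>0$ and let $Q$ be the traceless quadratic form on $V$ that agrees with $\hat k_2$ on $\{|\xi|=r\}$.

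For distinct $i,j,l$, consider the plane of vectors in $V$ supported on these three indices. The restriction of the characteristic function of $\bar\eps$ to this plane is the characteristic function of the projection of $(\eps_i,\eps_j,\eps_l)$. By the case $m=3$, applied after relabeling, this restriction is affine on the circle $|\xi|=r$. Its even part is thus constant on the circle, and so is $Q$. It follows that $Q(e_i-e_j)=Q(e_i-e_l)$.

Hence $Q$ takes the same value at all vectors $e_i-e_j$ with $i\ne j$. By polarization these values determine a quadratic form on $V$, so $Q$ is a multiple of $|\xi|^2$. Being traceless, it is zero. Thus $\hat k_2=0$ and $k_2=0$, which is \eqref{eq:affine}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the theorem of \citet{schoenberg}: if $\alpha$ is continuous, $\alpha(0)=1$, and $\xi\mapsto\alpha(|\xi|)$ is positive definite on $\R^d$ for every $d$, then $\alpha(r)=E\,e^{-\sigma^2r^2/2}$ for a random variable $\sigma\ge0$.

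\begin{proof}
Statement 3 implies statement 1 by definition. Given statement 2, take the deadline $\tau=\sigma^{-2}$. Then $X(\tau)/\tau$ is distributed as $v+\sigma Z$, which gives statement 3.

Assume statement 1. For finitely supported $\xi$ with $\sum_i\xi_i=0$, let $\varphi(\xi)=E\,e^{\ii\xi\cdot\eps}$. For each $n\ge3$, Theorem \ref{thm:menu} shows that the restriction of $\varphi$ to $V_n$ is the Fourier transform of a density $a_n(|x|)+b_n(|x|)\cdot x$. The even part $a_n(|x|)$ is a probability density with transform $\Real\varphi$. Hence $\Real\varphi(\xi)=\alpha(|\xi|)$, where $\alpha$ does not depend on $n$ because the spaces $V_n$ are nested. Schoenberg's theorem gives $\alpha(r)=E\,e^{-\sigma^2r^2/2}$.

Nonnegativity of the density implies $r|b_n(r)|\le a_n(r)$ for almost all $r$. If $\omega$ is uniform on the unit sphere of $V_n$ and $e\in V_n$ is a unit vector, then $E|e\cdot\omega|\le(n-1)^{-1/2}$. Therefore, for $\xi\in V_n$,
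\[
|\Imag\varphi(\xi)|\le\int_{V_n}\big|b_n(|x|)\cdot x\big|\,dx\le(n-1)^{-1/2}.
\]
A given $\xi$ belongs to $V_n$ for all large $n$, so $\Imag\varphi=0$. Thus $\varphi(\xi)=E\,e^{-\sigma^2|\xi|^2/2}=E\,e^{\ii\xi\cdot\sigma Z}$. Since $\eps_1-\eps_2$ has no atom, $\sigma>0$ almost surely. This is statement 2.
\end{proof}

\section{Proofs of Corollaries \ref{cor:iid} and \ref{cor:ddm}}

We use the theorem of \citet{heyde}. Let $\eps_j$ be finitely many independent random variables and let $\lambda_j,\lambda_j'$ be nonzero constants with $\lambda_i'/\lambda_i\pm\lambda_j'/\lambda_j\ne0$ for $i\ne j$. If the conditional distribution of $\sum_j\lambda_j'\eps_j$ given $\sum_j\lambda_j\eps_j$ is symmetric, then every $\eps_j$ is normal.

\begin{proof}[Proof of Corollary \ref{cor:iid}]
For exchangeable shocks, the vector $b(r)\in V$ in \eqref{eq:affine} is invariant under permutations for almost every $r$, and hence zero. This gives spherical symmetry.

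If the shocks are i.i.d., consider $L=\eps_1+2\eps_2-3\eps_3$ and $L'=5\eps_1-4\eps_2-\eps_3$. Their coefficient vectors are orthogonal elements of $V$. By spherical symmetry, $(L,L')$ and $(L,-L')$ have the same distribution. The ratios of the coefficients are $5$, $-2$, and $1/3$, so the shocks are normal by Heyde's theorem. Conversely, i.i.d.\ normal shocks are generated by a fixed deadline.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ddm}]
By Theorem \ref{thm:main}, $E\,e^{\ii\xi\cdot\eps}$ depends only on $|\xi|$ for $\xi\in V$. By \eqref{eq:ddm}, $\eps_1-\eps_2$ is logistic, with characteristic function $(\pi t/\beta)/\sinh(\pi t/\beta)$. Taking $\xi=t(e_1-e_2)$ gives \eqref{eq:extension}, and hence uniqueness. For existence, let $\sigma^2=\beta^{-2}\sum_kk^{-2}Y_k$. Euler's product for the hyperbolic sine gives
\[
E\,e^{-\sigma^2r^2/2}=\prod_{k\ge1}\Big(1+\frac{r^2}{2\beta^2k^2}\Big)^{-1}=\frac{\gamma r}{\sinh(\gamma r)} .
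\]
The corresponding deadline is $\sigma^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:luce}}

\begin{proof}
Suppose that such a sequence exists. After shrinking $U$ and relabeling, we may assume $\sup U_3<\inf U_1$. By Lemma \ref{lem:holo} and Montel's theorem, a subsequence of the probabilities of alternative 3 converges on $\Omega_{31}$ to a holomorphic function $F$ with $|F|\le1$. At real points $F$ takes values in $[0,1]$, and on $U$ it is given by \eqref{eq:luce}.

Fix $v_l\in U_l$ for $l>3$ and suppress these coordinates. Write $F=F(z,t)$, where $z=(z_1,z_2)$ and $t$ is the value of alternative 3. Let
\[
S(z)=w_1(z_1)+w_2(z_2)+\sum_{l>3}w_l(v_l),\qquad z\in U_1\times U_2,
\]
and fix $x\in U_1\times U_2$. For $t\in U_3$ we have $(1-F(z,t))/F(z,t)=S(z)/w_3(t)$. Hence
\begin{equation}\label{eq:cross}
S(x)F(x,t)\big(1-F(z,t)\big)=S(z)F(z,t)\big(1-F(x,t)\big).
\end{equation}
For fixed $z\in U_1\times U_2$, both sides are analytic in $t<\sup U_3$, so \eqref{eq:cross} holds for all such $t$. Call $t$ {\em regular} if $0<F(x,t)<1$. By analyticity, all but a discrete set of $t$ are regular. For regular $t$, \eqref{eq:cross} reads
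\begin{equation}\label{eq:inverse}
F(z,t)\big(1+\kappa_tS(z)\big)=1,\qquad\kappa_t=\frac{1-F(x,t)}{S(x)F(x,t)}>0 .
\end{equation}

The function $F(\cdot,t)$ is holomorphic on the convex set
\[
\Omega^t=\{z\in\C^2:\Real z_1-t>\sqrt2\,|\Imag z|\},
\]
and these sets increase to $\C^2$ as $t\to-\infty$. Set $z_2=x_2$ and solve \eqref{eq:inverse} for $w_1$. This extends $w_1$ meromorphically to increasing convex domains that exhaust $\C$, and the extensions agree by the identity theorem. In the same way, $w_2$ extends meromorphically to $\C$. By the identity theorem, \eqref{eq:inverse} holds at all $z\in\Omega^t$ at which $w_1(z_1)$ and $w_2(z_2)$ are finite.

The finite values of a nonconstant meromorphic function on $\C$ form an open dense subset of $\C$. Two such sets intersect, so there is a point $z^*$ at which $w_1$ and $w_2$ are finite and $S(z^*)=0$. Let $B$ be a small compact neighborhood of $z^*$ without poles. By the open mapping theorem, $S(B)$ contains a neighborhood of zero. Choose a regular $t$ with $B\subset\Omega^t$, and then $z\in B$ such that $S(z)$ is real and $-1/\kappa_t<S(z)<0$. Now \eqref{eq:inverse} gives $F(z,t)>1$, a contradiction.

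If no $\delta$ as in the theorem existed, some sequence of choice functions would converge to \eqref{eq:luce} uniformly on $U$.
\end{proof}

\begin{remark}\label{rem:cov}
If the noise has a nonsingular covariance matrix $\Sigma$, use the inner product $x^\top\Sigma^{-1}y$ in the proof of Lemma \ref{lem:holo}, and let $a'$ be the corresponding orthogonal projection of $a$ onto $\{a_i=a_j\}$. The lemma then holds with $\sqrt2$ replaced by a constant depending on $\Sigma$. The proof above does not use the value of this constant.
\end{remark}

\section{Proof of Theorem \ref{thm:time}}

\begin{proof}
Since the choice probabilities sum to one, $\tau<\infty$ almost surely. Let $v=Le_1$ and $h=\beta-L^{-3/4}$, with $L$ so large that $h>0$. For $j=2,3$, let $\zeta_j$ be the first time at which $X_1-X_j=h$. By \eqref{eq:wald} with $v'=Le_j$,
\[
P_v\big(I=1,\ X_1(\tau)-X_j(\tau)<h\big)\le e^{Lh}f_1(Le_j)\le e^{-L^{1/4}} .
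\]
Moreover, $P_v(I\ne1)\le2e^{-\beta L}$. Thus $\tau\ge\max(\zeta_2,\zeta_3)$ outside an event of probability $O(e^{-L^{1/4}})$. Each $\zeta_j$ has mean $h/L$ and variance $2h/L^3$. By the Cauchy--Schwarz inequality,
\[
E_v\tau\ge E_v\max(\zeta_2,\zeta_3)-o(L^{-2})
=\frac{\beta}{L}+\frac12E_v|\zeta_2-\zeta_3|-o(L^{-3/2}).
\]

By Brownian scaling, the pair $(L\zeta_2,L\zeta_3)$ is distributed as $(u_2,u_3)$, where $u_j$ is the first solution of $u+L^{-1/2}(B_1-B_j)(u)=h$ and $B$ is one fixed standard Brownian motion in $\R^3$. As $L\to\infty$, almost surely $u_j\to\beta$ and
\[
\sqrt L\,(u_2-u_3)=(B_1-B_3)(u_3)-(B_1-B_2)(u_2)\to B_2(\beta)-B_3(\beta).
\]
The limit has mean absolute value $2\sqrt{\beta/\pi}$. Fatou's lemma yields \eqref{eq:speed}.

Now suppose that $r$ and $T$ exist. We have $f(Le_1)=(1-2\eta,\eta,\eta)$ with $\eta=1/(e^{\beta L}+2)$. For large $L$ there is a unique $\mu\in(0,1/2)$ with $H_r(1-\mu,\mu)=H_r(1-2\eta,\eta,\eta)$, and $\mu\to0$. As $\mu\to0$,
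\[
H_r(1-\mu,\mu)\sim
\begin{cases}
\mu^r/(1-r), & r<1,\\
\mu\ln(1/\mu), & r=1,\\
r\mu/(r-1), & r>1,
\end{cases}
\]
while $H_r(1-2\eta,\eta,\eta)\sim2H_r(1-\eta,\eta)$. Hence $\mu/\eta\to2^{\max(1,1/r)}$. The drift-diffusion model has the probabilities $(1-\mu,\mu)$ at the value difference $u=\beta^{-1}\ln((1-\mu)/\mu)=L+O(1)$. The two decisions have the same entropy and must take the same mean time. By \eqref{eq:ddm},
\[
E_v\tau=\frac{\beta}{u}\tanh\frac{\beta u}{2}\le\frac{\beta}{L}+O(L^{-2}),
\]
which contradicts \eqref{eq:speed}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Andrews and Mallows(1974)]{andrews}
Andrews, D. F., and Mallows, C. L. (1974). Scale mixtures of normal distributions. {\em Journal of the Royal Statistical Society B}, 36, 99--102.

\bibitem[Baldassi et al.(2020)]{baldassi}
Baldassi, C., Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Pirazzini, M. (2020). A behavioral characterization of the drift diffusion model and its multialternative extension for choice under time pressure. {\em Management Science}, 66, 5075--5093.

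\bibitem[Bogacz et al.(2006)]{bogacz}
Bogacz, R., Brown, E., Moehlis, J., Holmes, P., and Cohen, J. D. (2006). The physics of optimal decision making. {\em Psychological Review}, 113, 700--765.

\bibitem[Cerreia-Vioglio et al.(2023)]{cerreia}
Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Rustichini, A. (2023). Multinomial logit processes and preference discovery: Inside and outside the black box. {\em Review of Economic Studies}, 90, 1155--1194.

\bibitem[Dragalin et al.(2000)]{dragalin}
Dragalin, V. P., Tartakovsky, A. G., and Veeravalli, V. V. (2000). Multihypothesis sequential probability ratio tests II: Accurate asymptotic expansions for the expected sample size. {\em IEEE Transactions on Information Theory}, 46, 1366--1383.

\bibitem[Dughmi et al.(2017)]{dughmi}
Dughmi, S., Hartline, J., Kleinberg, R., and Niazadeh, R. (2017). Bernoulli factories and black-box reductions in mechanism design. arXiv:1703.04143.

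\bibitem[Fudenberg et al.(2020)]{fnss}
Fudenberg, D., Newey, W., Strack, P., and Strzalecki, T. (2020). Testing the drift-diffusion model. {\em Proceedings of the National Academy of Sciences}, 117, 33141--33148.

\bibitem[Fudenberg et al.(2018)]{fss}
Fudenberg, D., Strack, P., and Strzalecki, T. (2018). Speed, accuracy, and the optimal timing of choices. {\em American Economic Review}, 108, 3651--3684.

\bibitem[Heyde(1970)]{heyde}
Heyde, C. C. (1970). Characterization of the normal law by the symmetry of a certain conditional distribution. {\em Sankhy\=a A}, 32, 115--118.

\bibitem[Krajbich and Rangel(2011)]{krajbich}
Krajbich, I., and Rangel, A. (2011). Multialternative drift-diffusion model predicts the relationship between visual fixations and choice in value-based decisions. {\em Proceedings of the National Academy of Sciences}, 108, 13852--13857.

\bibitem[Kusiak and Sylvester(2003)]{kusiak}
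Kusiak, S., and Sylvester, J. (2003). The scattering support. {\em Communications on Pure and Applied Mathematics}, 56, 1525--1548.

\bibitem[Li and \v{S}ver\'ak(2012)]{li}
Li, L., and \v{S}ver\'ak, V. (2012). Backward uniqueness for the heat equation in cones. {\em Communications in Partial Differential Equations}, 37, 1414--1429. arXiv:1011.2796.

\bibitem[Luce(1959)]{luce}
Luce, R. D. (1959). {\em Individual Choice Behavior}. Wiley.

\bibitem[Marley and Colonius(1992)]{marley}
Marley, A. A. J., and Colonius, H. (1992). The ``horse race'' random utility model for choice probabilities and reaction times, and its competing risks interpretation. {\em Journal of Mathematical Psychology}, 36, 1--20.

\bibitem[Mat\v{e}jka and McKay(2015)]{matejka}
Mat\v{e}jka, F., and McKay, A. (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. {\em American Economic Review}, 105, 272--298.

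\bibitem[McMillen and Holmes(2006)]{mcmillen}
McMillen, T., and Holmes, P. (2006). The dynamics of choice among multiple alternatives. {\em Journal of Mathematical Psychology}, 50, 30--57.

\bibitem[Nacu and Peres(2005)]{nacu}
Nacu, \c{S}., and Peres, Y. (2005). Fast simulation of new coins from old. {\em Annals of Applied Probability}, 15, 93--115.

\bibitem[Ratcliff(1978)]{ratcliff78}
Ratcliff, R. (1978). A theory of memory retrieval. {\em Psychological Review}, 85, 59--108.

\bibitem[Ratcliff et al.(2016)]{ratcliff16}
Ratcliff, R., Smith, P. L., Brown, S. D., and McKoon, G. (2016). Diffusion decision model: Current issues and history. {\em Trends in Cognitive Sciences}, 20, 260--281.

\bibitem[Rommeswinkel(2025)]{rommeswinkel}
Rommeswinkel, H. (2025). Procedural mixture sets. arXiv preprint, August 2025.

\bibitem[Roxin(2019)]{roxin}
Roxin, A. (2019). Drift-diffusion models for multiple-alternative forced-choice decision making. {\em Journal of Mathematical Neuroscience}, 9, 5.

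\bibitem[Schoenberg(1938)]{schoenberg}
Schoenberg, I. J. (1938). Metric spaces and completely monotone functions. {\em Annals of Mathematics}, 39, 811--841.

\bibitem[Strohmaier and Waters(2020)]{strohmaier}
Strohmaier, A., and Waters, A. (2020). Analytic properties of heat equation solutions and reachable sets. arXiv:2006.05762.

\bibitem[Tajima et al.(2019)]{tajima}
Tajima, S., Drugowitsch, J., Patel, N., and Pouget, A. (2019). Optimal policy for multi-alternative decisions. {\em Nature Neuroscience}, 22, 1503--1511.

\bibitem[Usher and McClelland(2001)]{usher}
Usher, M., and McClelland, J. L. (2001). The time course of perceptual choice: The leaky, competing accumulator model. {\em Psychological Review}, 108, 550--592.

\bibitem[Webb(2019)]{webb}
Webb, R. (2019). The (neural) dynamics of stochastic choice. {\em Management Science}, 65, 230--255.

\bibitem[Yellott(1977)]{yellott}
Yellott, J. I. (1977). The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. {\em Journal of Mathematical Psychology}, 15, 109--144.

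\end{thebibliography}
\end{document}
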